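# The structure and cohomology of r|s-forms on a supermanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $r|s$-forms of Voronov and Zorich are the objects one integrates over $r|s$-dimensional surfaces in a supermanifold $M^{n|m}$. For $0<s<m$, describing these forms and computing their de Rham cohomology have been open problems. We solve both, for every smooth supermanifold, every $r\in\mathbb Z$ and both orientation types. We also treat forms with singularities: as sheaves on the bundle of odd $s$-planes, the $r|s$-forms resolve the constant sheaf or an orientation sheaf.

## 1. Introduction

### Previous results

An $r|s$-form is a function of $r$ even and $s$ odd tangent vectors that is covariant under $GL(r|s)$ and satisfies a system of second-order differential equations [VZ, V1]. There are two *kinds* of forms, corresponding to two notions of orientation. Voronov extended the complex to negative $r$ [V2] and developed the Cartan calculus of the resulting *stable forms* [V3].

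For $s=0$ and $s=m$ one obtains differential forms and Bernstein–Leites integral forms, which compute the cohomology of the underlying manifold. For $0<s<m$ the following was known. (For [VZ, V1] we follow the accounts in [V2, ES].)

- The Baranov–Schwarz transform [BS] gives examples of forms of the second kind.
- Voronov and Zorich related the equations to integral geometry. They constructed an Atiyah–Hirzebruch spectral sequence and obtained lower bounds for the cohomology of the "point" $\mathbb R^{0|m}$.
- Belopolsky [Be] constructed a family of forms with poles, the delta-function forms of superstring theory. Cohomology of such forms was studied in [Be, CDGM].
- Ekanayaka and Shemyakova [ES] described the case $r|s=1|1$ and proposed models for the general case.

Voronov [V2] notes that neither an explicit description of the forms nor a complete calculation of their cohomology is available, and raises the possibility of cohomology in negative degree. The point cohomology is among the closing questions of [V3]. The description problem is stated as open in [SV] and, in 2025, in [ES].

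### New results

Let $M$ be a smooth real supermanifold of dimension $n|m$ with underlying manifold $M_0$. Let $E\to M_0$ be the rank $m$ bundle of odd tangent directions. Coordinates are $x^A=(x^a,\theta^\mu)$, and $y^\mu=d\theta^\mu$ are commuting variables. **Throughout, $0<s<m$.**

Write $\boldsymbol\Omega_{\rm I}^{r|s}$ and $\boldsymbol\Omega_{\rm II}^{r|s}$ for stable forms of the two kinds. In Theorems A and B we use the original definition [V2, V3]: a form is smooth wherever its odd arguments are linearly independent.

Let $\Omega^k$ denote the differential forms, polynomial of degree $k$ in the $dx^A$, and let $\mathcal E=dx^A\,\partial/\partial(dx^A)$. Below, $\omega(x,dx)$ ranges over smooth functions on the open part $y\ne0$ of $\Pi TM$. For $k\in\mathbb Z$ and $\varepsilon\in\{0,1\}$ put
$$\mathcal A^k_\varepsilon=\{\omega:\ \mathcal E\omega=k\omega,\ \ \omega(x,-dx)=(-1)^{k+\varepsilon}\omega\},\qquad \mathcal Q^k_1=\mathcal A^k_1,$$
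$$\mathcal Q^k_0=\{\omega:\ (\mathcal E-k)\omega\in\Omega^k,\ \ \omega(x,-dx)=(-1)^k\omega\}\big/\,\Omega^k .$$
Locally, an element of $\mathcal Q_0^k$ is a homogeneous function plus a polynomial times $\log|y|$, modulo polynomials.

Dually, let $x^*_A$ be the fibre coordinates on $\Pi T^*M$, and put $p_\mu=x^*_\mu$. Let $\mathcal B^r$ consist of the pseudointegral forms $f(x,x^*)D(x,\theta)$ that are smooth for $p\neq0$ and satisfy $f(x,\lambda x^*)=\lambda^{n-r-1}f$ for all $\lambda\ne0$. Let $\Sigma^r\subset\mathcal B^r$ consist of those polynomial in $x^*$.

**Theorem A (description).** *There are natural isomorphisms of complexes, for $r\in\mathbb Z$:*

1. $\boldsymbol\Omega_{\rm II}^{r|s}\cong\mathcal Q_\varepsilon^{r-s}$, *where $\varepsilon\equiv s \pmod 2$;*
2. $\boldsymbol\Omega_{\rm I}^{r|s}=0$ *if $2\le s\le m-2$;*
3. $\boldsymbol\Omega_{\rm I}^{r|1}\cong\mathcal A_0^{r-1}/\Omega^{r-1}$ *and* $\boldsymbol\Omega_{\rm I}^{r|m-1}\cong\mathcal B^r/\Sigma^r$ *if $m\geq3$.*

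*For $r\ge0$, the form corresponding to $\omega$ in (1) is the following function of even vectors $v_i$ and odd vectors $v_F$:*
$$L(x;v)=\int_{S^{s-1}}\frac{\partial}{\partial\tau^r}\cdots\frac{\partial}{\partial\tau^1}\,\omega\big(x,\ \tau^iv_i+t^Fv_F\big)\,d\sigma(t).\tag{1}$$
*Here the $\tau^i$ are odd and $\sigma$ is the uniform probability measure.*

Formula (1) is a homogeneous version of the Baranov–Schwarz transform. The remaining case, the first kind with $m=2$, is elementary and is described in Remark 2.

**Theorem B (cohomology).** *The cohomology $H^{r|s}(M)$ of stable forms is as follows. Coefficients are real, $PE$ is the projectivization of $E$, and $\mathrm{or}_E$ is the orientation sheaf of $E$.*

| kind | range | $H^{r\vert s}(M)$ |
|---|---|---|
| II | $s$ even | $H^{r-s}(M_0)\oplus H^{r-s+1}(M_0)$ |
| II | $s$ odd | $0$ |
| I | $2\le s\le m-2$ | $0$ |
| I | $s=1,\ m\ge3$ | $H^r(M_0)$ |
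| I | $s=m-1$, $m$ odd | $H^r(M_0)$ |
| I | $s=m-1$, $m\ge4$ even | $H^r(PE)\oplus H^{r-m+2}(M_0;\mathrm{or}_E)$ |
| I | $s=1,\ m=2$ | $H^r(PE)$ |

Taking $M_0$ to be a point gives the point cohomology. There is never cohomology in negative degree. The cohomology does see more than $M_0$: over $S^2$, the group $H_{\rm I}^{1|1}$ is $\mathbb R$ for the trivial plane bundle and $0$ for $E=TS^2$.

To allow singularities, let $\mathcal G=\mathrm{Gr}_s(E)$, with tautological bundle $S$. The odd arguments of a form determine a point of $\mathcal G$. Forms defined over open subsets of $\mathcal G$ therefore make up sheaves on $\mathcal G$.

**Theorem C (forms with singularities).**

1. *The complex of sheaves $\boldsymbol\Omega_{\rm I}^{\bullet|s}$ on $\mathcal G$ is quasi-isomorphic to $\mathbb R$, and $\boldsymbol\Omega_{\rm II}^{\bullet|s}$ to $\mathrm{or}_S$, both placed in degree $0$. Their hypercohomologies are $H^\bullet(\mathcal G)$ and $H^\bullet(\mathcal G;\mathrm{or}_S)$.*
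2. *Let $v'=(v_F^\mu)_{F,\mu\le s}$ and $\varphi_0=1/\det v'$. For $r\geq0$, the $r|s$-forms of the first kind at a point that are polynomial in their arguments and in $\varphi_0$ have the basis*
$$dx^I\prod_{\nu>s}(y^\nu)^{\beta_\nu}\prod_{\mu\le s}\iota_\mu^{\alpha_\mu}\ \varphi_0,\qquad |I|+|\beta|-|\alpha|=r.$$
*Here $I\subset\{1,\dots,n\}$ and $\iota_\mu$ is contraction with $\partial/\partial\theta^\mu$.*

Part (2) says that Belopolsky's forms, on which the models of [ES] are based, exhaust the forms with the given polar divisor.

The proofs rest on one idea. Voronov's operators make stable forms a graded module over a Weyl algebra, and this module can be reconstructed from its degree zero part. That part is governed by the classical Radon transform.

## 2. Definitions and quoted facts

Let $V=V_0\oplus W$ have dimension $n|m$, with odd part $W$. For $r\ge0$, a *straight $r|s$-form* on $V$ is a smooth function $L(v)$ of $r$ even vectors and $s$ independent odd vectors. These are the rows of a matrix $v=(v_F^A)$, and for the moment $F$ runs over all rows. One requires
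$$L(gv)=\operatorname{Ber}g\cdot L(v),\qquad
\frac{\partial^2L}{\partial v_F^A\partial v_G^B}+(-1)^{\tilde F\tilde G+(\tilde F+\tilde G)\tilde B}\frac{\partial^2L}{\partial v_G^A\partial v_F^B}=0\tag{2}$$
for $g\in GL(r|s)$. This defines the first kind. For the second kind, $\operatorname{Ber}g$ is multiplied by the sign of the determinant of the odd-odd block of $g$. Conditions (2) imply that $L$ is linear in each even row.

A *dual form of codegree $p|q$* is defined in the same way with covectors as arguments. It takes values in $\operatorname{Ber}V^*$, twisted by the orientation line of $W$ for the second kind.

We use the following results of [V2, V3] on the spaces $\boldsymbol\Lambda^{r|s}(V)$ of stable forms.

**(F1)** The space $\boldsymbol\Lambda^{r|s}(V)$ is naturally isomorphic to the space of straight $r|s$-forms if $r\ge0$. It is naturally isomorphic to the space of dual forms of codegree $n-r\,|\,m-s$ if $r\le n$. [V3, Theorems 1.1, 1.2]

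**(F2)** Covectors $\alpha$ and vectors $u$ act by operators $e(\alpha)$ and $e(u)$, of degrees $+1$ and $-1$, which satisfy the Clifford relations. Up to sign, $e(u)$ is substitution into the last even slot of a straight form, and $e(\alpha)$ is substitution into the last even slot of a dual form, whenever that slot exists. [V3, §1.2]

**(F3)** On a supermanifold, $d=e(dx^A)\,\partial/\partial x^A$, and $d\,e(X)+e(X)\,d$ is the Lie derivative along $X$. [V3, §2]

These facts are local on $\mathrm{Gr}_s(W)$. The plane $S$ is spanned by the odd vectors of a straight form and annihilated by the odd covectors of a dual form. The isomorphisms are substitutions preserving $S$, and the operators are differential operators. So (F1)–(F3) hold for forms defined over any open subset of the Grassmannian. They hold for both kinds, since the second kind is the first tensored with $\mathrm{or}_S$. All spaces of forms carry their $C^\infty$ Fréchet topologies.

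We use the sign convention in which $d$ is odd. To pass to it from [V3], let a function $f$ act in degree $r$ as $(-1)^{\tilde fr}f$, and twist $\partial/\partial x^A$ likewise. In degree $r$ put
$$dx^A=(-1)^{\tilde Ar}e(dx^A),\qquad \iota_A=(-1)^{\tilde A(r-1)}e(\partial/\partial x^A).$$
These operators have parity $\tilde A+1$. The $dx^A$ supercommute, as do the $\iota_A$, and
$$[\iota_A,dx^B]=\delta_A^B,\qquad d=dx^A\frac{\partial}{\partial x^A},\qquad \mathrm{Lie}_X=[\iota_X,d].\tag{3}$$
The same standard formulas hold for pseudodifferential and pseudointegral forms. In all three cases, (3) applied to linear vector fields shows that $\mathfrak{gl}(V)$ acts on forms at a point by the operators $(-1)^{\tilde A+\tilde B}dx^A\iota_B$.

## 3. Reduction to the Weyl algebra

The operators $dx^a,\iota_a$ with even indices generate the matrix algebra $\operatorname{End}\Lambda(V_0^*)$. Hence
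$$\boldsymbol\Lambda^{\bullet|s}(V)=\Lambda(V_0^*)\otimes N,\qquad N=\bigoplus_{r\in\mathbb Z}N_r=\bigcap_a\ker\iota_a .\tag{4}$$
The space $N$ is a graded module over the Weyl algebra $\mathcal W$ generated by $y^\mu$ and $\iota_\mu$, where $[\iota_\mu,y^\nu]=\delta_\mu^\nu$.

From now on $F,G$ run over the odd rows $1,\dots,s$. Put $\chi=\det^{-1}$ for the first kind and $\chi=|\det|^{-1}$ for the second. Let $Z_0(W,s)$ consist of the smooth functions of a real $s\times m$ matrix $v$ of rank $s$ such that
$$\varphi(gv)=\chi(g)\varphi(v)\quad(g\in GL(s)),\qquad 
\frac{\partial^2\varphi}{\partial v_F^\mu\partial v_G^\nu}=\frac{\partial^2\varphi}{\partial v_F^\nu\partial v_G^\mu}.\tag{5}$$
For $k\ge1$, let $Z_k(W,s)$ consist of the symmetric tensors $\varphi_{\mu_1\dots\mu_k}$ with components in $Z_0(W,s)$ such that
$$v_F^\mu\,\varphi_{\mu\mu_2\dots\mu_k}=0,\qquad
\frac{\partial\varphi_{\mu\mu_2\dots\mu_k}}{\partial v_F^\nu}=\frac{\partial\varphi_{\nu\mu_2\dots\mu_k}}{\partial v_F^\mu}.\tag{6}$$

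**Lemma 1.** *The following hold globally and over any open subset of $\mathrm{Gr}_s(W)$.*

(a) *For $r\ge0$, $N_r\cong Z_r(W,s)$. For $r\geq1$, the operator $\iota_\mu$ acts by setting one index equal to $\mu$.*

(b) *For $r\le0$, $N_r\cong Z_{-r}(W^*,m-s)$. For $r\leq-1$, the operator $y^\mu$ acts by setting one index equal to $\mu$.*

(c) *On $N_r$ we have $y^\mu\iota_\mu=r-s$. On $N_0$, in the two descriptions respectively,*
$$y^\mu\iota_\nu=v_F^\mu\frac{\partial}{\partial v_F^\nu},\qquad \iota_\nu y^\mu=-p_\nu^K\frac{\partial}{\partial p_\mu^K},\tag{7}$$
*where $p^1,\dots,p^{m-s}$ are the odd covectors.*

*Proof.* Dilations of $V_0$ are generated by $dx^a\iota_a$, so $N$ is their weight zero subspace. A straight form is polynomial in the $V_0$-components of its arguments. It has weight zero exactly when it is independent of these components.

Let $\eta_i^\mu$ be the $W$-components of the even rows; they are odd variables. Covariance under $GL(r)$, together with the equations (2) for two even rows, says that
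$$L=\eta_r^{\mu_r}\cdots\eta_1^{\mu_1}\varphi_{\mu_1\dots\mu_r}(v)$$
with $\varphi$ symmetric. Covariance under $GL(s)$ and the equations for two odd rows give (5). The equations for one row of each parity give the second condition in (6). The remaining covariance conditions are
$$v_F^\mu\,\partial L/\partial\eta_i^\mu=0,\qquad \eta_i^\mu\,\partial L/\partial v_F^\mu=0,$$
which are the two conditions in (6). With (F2), this proves (a).

Multiplication by $dx^1\cdots dx^n$ commutes with $\mathcal W$ and identifies $N_r$ with the weight $n$ subspace in degree $r+n$. For $r\le0$, this subspace consists of the dual forms of codegree $-r\,|\,m-s$ that are independent of the $V_0^*$-components of their arguments. The same computation proves (b), after rescaling the identification by a sign in each degree.

Dilation of $V$ by $\lambda>0$ multiplies a straight or dual form of degree $r|s$ by $\lambda^{r-s}$. This gives the first identity in (c). Formulas (7) express the action of $\mathfrak{gl}(W)$. In the dual description this action is $y^\mu\iota_\nu=-p_\nu^K\partial/\partial p^K_\mu-\delta_\nu^\mu$, where the last term comes from $\operatorname{Ber}V^*$. ∎

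Lemma 1 is symmetric under the **duality**
$$(W,\ s,\ r,\ y,\ \iota)\longmapsto(W^*,\ m-s,\ -r,\ \iota,\ -y).\tag{8}$$

**Remark 2.** Let $m=2$ and $s=1$. The differential equations in (5) are empty. The first condition in (6) gives $\varphi=f(v)\,(v^\perp)^{\otimes k}$ with $v^\perp=(-v^2,v^1)$, and covariance reads $f(\lambda v)=\chi(\lambda)\lambda^{-k}f(v)$.

The second condition in (6) is then automatic, because $\varphi_{\mu\mu_2\dots\mu_k}dv^\mu$ is pulled back from the circle of rays. So each $N_r$ is the space of all smooth sections of a line bundle on $\mathbb{RP}^1$. With (4), this describes all forms for $m=2$.

## 4. Reconstruction from degree zero

Let $A$ be a graded $\mathcal W$-module with $y^\mu\iota_\mu=r-s$ on $A_r$. Define
$$D_r:A_r\to\{(a_\mu)\in A_{r-1}^m:\ \iota_\mu a_\nu=\iota_\nu a_\mu\},\qquad a\mapsto(\iota_\mu a)\qquad(r\ge1),$$
$$D_r:A_r\to\{(a^\mu)\in A_{r+1}^m:\ y^\mu a^\nu=y^\nu a^\mu\},\qquad a\mapsto(y^\mu a)\qquad(r\le-1).$$
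Call $A$ *separated* if all $D_r$ are injective, and *saturated* if all are bijective.

**Lemma 3.** *The map $D_r$ is bijective if $r\ne s$ and $r\neq s-m$.*

*Proof.* For $r\ge1$ the inverse is $(a_\mu)\mapsto y^\mu a_\mu/(r-s)$, since
$$\iota_\nu(y^\mu a_\mu)=a_\nu+y^\mu\iota_\mu a_\nu=(r-s)a_\nu .$$
For $r\le-1$ the inverse is $(a^\mu)\mapsto\iota_\mu a^\mu/(r-s+m)$, by the dual computation. ∎

**Lemma 4.** *Let $A$ be separated and $B$ saturated. Let $T_0:A_0\to B_0$ be an isomorphism commuting with all $y^\mu\iota_\nu$. Then $T_0$ extends uniquely to a graded homomorphism $T:A\to B$, and $T$ is injective. It is onto in degree $r$ if the maps $D_j$ of $A$ are bijective for all $j\ne0$ between $0$ and $r$ inclusive.*

*Proof.* The degree zero subalgebra $\mathcal W_0$ is generated by the $y^\mu\iota_\nu$. Form the coinduced module
$$C_r=\operatorname{Hom}_{\mathcal W_0}(\mathcal W_{-r},A_0),\qquad (wc)(w')=c(w'w).$$
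The map $\kappa_A:A\to C$ given by $\kappa_A(a)(w)=wa$ is a homomorphism. It is bijective in degree $0$, and it is injective because $A$ is separated.

For $r\ge1$ we have $\mathcal W_{-r}=\sum_\mu\mathcal W_{1-r}\,\iota_\mu$. So an element $c\in C_r$ is determined by the elements $\iota_\mu c$.

Suppose that $\kappa_A$ is onto in degree $r-1$ and that $D_r$ is bijective. Write $\iota_\mu c=\kappa_A(a_\mu)$. Injectivity gives $\iota_\mu a_\nu=\iota_\nu a_\mu$, so $a_\mu=\iota_\mu a$ for some $a$. Then $c=\kappa_A(a)$, and $\kappa_A$ is onto in degree $r$. Negative degrees are treated in the same way with $y^\mu$.

Identify $B_0$ with $A_0$ by $T_0$. The same argument shows that $\kappa_B:B\to C$ is an isomorphism. Any extension must equal $T=\kappa_B^{-1}\kappa_A$, and this map has the stated properties. ∎

Until Section 7, $N$ consists of globally defined forms.

**Lemma 5.** *The module $N$ is separated. For the second kind it is saturated. For the first kind with $s=1$ and $m\ge3$, the map $D_r$ is bijective for $r\ne1$, and the image of $D_1$ is cut out by the condition $v^\mu a_\mu(v)=0$.*

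*Proof.* Injectivity is immediate from Lemma 1.

For $r\ge2$, a compatible family $(a_\mu)$ defines a symmetric tensor $(a_\mu)_{\mu_2\dots\mu_r}$. It satisfies (6) in the index $\mu_2$, hence in every index. So $D_r$ is bijective. By duality the same holds for $r\le-2$.

By Lemma 3 and duality, it remains to study $D_1$ when $s=1$. Let $a_\mu\in N_0$ satisfy $\iota_\mu a_\nu=\iota_\nu a_\mu$. Applying $y^\lambda$ and using (7) gives $\partial a_\nu/\partial v^\mu=\partial a_\mu/\partial v^\nu$.

Since the $a_\mu$ are homogeneous of degree $-1$, the function $c=v^\mu a_\mu$ has zero differential. It is therefore constant on the connected set $W\setminus0$. By Lemma 1, the family lies in the image of $D_1$ exactly when $c=0$. For the second kind the $a_\mu$ are even functions, so $c$ is odd and vanishes. ∎

## 5. Degree zero

Part (a) below is the classical range theorem for the projective Radon transform [GGG, Gr]. Equations (6) are the massless field equations of twistor theory; for their real forms see [DM]. We claim no novelty for this section, but include a proof covering both kinds.

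**Proposition 6.**

(a) *For the second kind, $Ru(v)=\int_{S^{s-1}}u(t^Fv_F)\,d\sigma(t)$ defines a $GL(W)$-equivariant topological isomorphism onto $N_0$ from the space of smooth even functions on $W\setminus0$ that are homogeneous of degree $-s$.*

(b) *For the first kind, $N_0=0$ if $2\le s\le m-2$.*

*Proof.* The density $u(t^Fv_F)\,|dt|$ is invariant under dilations of $t$, which gives the covariance in (5). The differential equations follow by differentiating under the integral. Continuity and equivariance are clear. For $s=1$ the map $R$ is the identity. So let $s\ge2$, hence $m\ge3$, and complexify.

*Step 1: only spherical harmonics occur in $N_0$.* Let $\mathcal H_l$ be the representation of $SO(m)$ on harmonic polynomials of degree $l$. For $m=3$ there are no other irreducible representations.

For $m\ge4$, the algebra $\mathfrak{so}(m)$ acts by $J_{\mu\nu}=y^\mu\iota_\nu-y^\nu\iota_\mu$. In $\mathcal W$ we have
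$$J_{12}J_{34}-J_{13}J_{24}+J_{14}J_{23}=0 .$$
In the enveloping algebra of $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the left side is a nonzero multiple of the difference of the two Casimir elements. On a highest weight vector of weight $(\lambda_1,\lambda_2,\dots)$ it acts by a nonzero multiple of $(\lambda_1+1)\lambda_2$. So $\lambda_2=0$, and the representation is $\mathcal H_{\lambda_1}$.

*Step 2: multiplicities.* Let $H=S(O(s)\times O(m-s))$ and write $y=(y',y'')$ accordingly. Restriction to orthonormal frames embeds $N_0$ as a closed invariant subspace of a representation induced from a character of $H$. The character is trivial for the second kind. For the first kind it is $(h',h'')\mapsto\det h'$.

If $2\le s\le m-2$, a polynomial invariant under $SO(s)\times SO(m-s)$ is a polynomial in $|y'|^2$ and $|y''|^2$. It is therefore fixed by $H$, so the character $\det h'$ occurs in no $\mathcal H_l$. Frobenius reciprocity and the Peter–Weyl theorem give (b).

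For $2\le s\le m-1$, the $H$-invariant polynomials are again the polynomials in $|y'|^2$ and $|y''|^2$. So $\mathcal H_l^H$ has dimension one for even $l$ and zero for odd $l$. For the second kind, $N_0$ thus contains only the $\mathcal H_{2j}$, each at most once.

*Step 3: inverting $R$.* On the unit sphere, a unit vector $h_j\in\mathcal H_{2j}^H$ is a multiple of the Jacobi polynomial $P_j^{(a,b)}(2|y'|^2-1)$, where $a=\frac{m-s}2-1$ and $b=\frac s2-1$. We have $P_j^{(a,b)}(1)=\binom{j+a}{j}$ and $\|P_j^{(a,b)}\|^2\asymp j^{-1}$ [Sz, Chapter IV]. Hence $h_j(e_1)\neq0$ and $|h_j(e_1)|\asymp j^{a+1/2}$.

Averaging over the sphere $y''=0$ is an $H$-invariant functional on $\mathcal H_{2j}$, so it equals $h\mapsto\langle h,h_j\rangle h_j(e_1)$. Schur orthogonality now gives, in $L^2$ norms,
$$\|Rh\|=\frac{|h_j(e_1)|}{\sqrt{\dim\mathcal H_{2j}}}\,\|h\|\asymp (1+j)^{(1-s)/2}\|h\|\qquad(h\in\mathcal H_{2j}).$$
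Thus $R$ is injective, and its image contains every isotypic component of $N_0$.

The components of a smooth element of $N_0$ decay faster than any power of $j$. So do their preimages, which therefore sum to a smooth function. Hence $R$ is onto. Its inverse is continuous by the open mapping theorem. ∎

## 6. Proof of Theorem A

Part (2) follows at once: $N_0=0$ and $N$ is separated, so $N=0$, and (4) applies.

### The model module

Take $\varepsilon\equiv s \pmod 2$ for the second kind. Take $\varepsilon=0$ for the first kind with $s=1$ and $m\ge3$. In both cases, $m\ge3$ or $\varepsilon=1$.

Let $P_k$ be the space of homogeneous polynomials of degree $k$ on $W$ if $\varepsilon=0$, and let $P_k=0$ if $\varepsilon=1$. With $k=r-s$, put
$$Q_r=\{u\in C^\infty(W\setminus0):\ (\mathcal E-k)u\in P_k,\ \ u(-y)=(-1)^{k+\varepsilon}u(y)\}/P_k .$$
This is a graded $\mathcal W$-module with $\iota_\mu=\partial/\partial y^\mu$, and $y^\mu\iota_\mu=r-s$ on $Q_r$.

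We claim that $Q$ is saturated. By Lemma 3, only two degrees need checking.

- **$k=0$.** A compatible family is a closed, dilation-invariant 1-form $a_\mu dy^\mu$ on $W\setminus0$. It is exact if $m\ge3$. If $m=2$, then $\varepsilon=1$, so the form changes sign under rotation by $\pi$ and its period vanishes. A primitive $u$ has constant $\mathcal Eu$. It can be chosen with the required parity, and it is then unique modulo $P_0$.
- **$k=-m$.** Here $P_k=P_{k+1}=P_{k+2}=0$. So $y^\mu a^\nu=y^\nu a^\mu$ is an equality of functions, and the unique preimage is $\sum_\mu y^\mu a^\mu/|y|^2$.

### The isomorphism at a point

For the second kind, apply Lemma 4 to $R^{-1}:N_0\to Q_0$. By Lemma 5 it gives $N\cong Q$.

For the first kind with $s=1$ and $m\geq3$, we have $N_0=Q_0$. Lemmas 4 and 5 give an embedding $N\subset Q$ that is onto in degrees $r\le0$. Let $Q'\subset Q$ be the submodule of classes of homogeneous functions. Then $Q'_r=Q_r$ for $r\le0$, and Lemma 5 gives $N_1=Q'_1$. For $r\ge2$, every graded submodule $X\subset Q$ satisfies $X_r=\sum_\mu y^\mu X_{r-1}$, because $y^\mu\iota_\mu=r-1\neq0$. Hence $N=Q'$.

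For the first kind with $s=m-1$ and $m\ge 3$, apply the duality (8) to the preceding case. It identifies $N_r$ with the functions on $W^*\setminus0$ satisfying $f(\lambda p)=\lambda^{-r-1}f(p)$ for all $\lambda\neq0$, modulo polynomials. The operators are $\iota_\mu=p_\mu$ and $y^\mu=-\partial/\partial p_\mu$. On $dx^1\cdots dx^nN_0$, this identifies the dual form $f(p)D(x,\theta)$ with the pseudointegral form given by the same expression.

Now tensor with $\Lambda(V_0^*)$. In each case we obtain an isomorphism $\Phi$ from the fibre of the proposed model onto $\boldsymbol\Lambda^{\bullet|s}(V)$ that commutes with all $dx^A$ and $\iota_A$.

The map $T$ of Lemma 4 is characterized on $N_r$ by $wTa=T_0wa$ for $w\in\mathcal W_{-r}$. It therefore has closed graph, and it inherits $GL(W)$-equivariance from $T_0$. So $\Phi$ is a topological isomorphism commuting with $GL(V_0)\times GL(W)$. By (3) it also commutes with the Lie superalgebra $\mathfrak{gl}(V)$.

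### Globalization

In a chart, forms are smooth functions with values in the fibre, and $d=dx^A\partial/\partial x^A$. So $\Phi$ gives an isomorphism of complexes in each chart.

The Jacobian matrix of a coordinate change can be written $J_0\exp Z$. Here $J_0$ is an ordinary smooth function with values in $GL(V_0)\times GL(W)$, and $Z$ is an even supermatrix with nilpotent entries. The factor $\exp Z$ acts on forms by a finite exponential series in the action of $\mathfrak{gl}(V)$. Thus $\Phi$ commutes with both factors, and the local isomorphisms glue.

### Formula (1)

Let $\Psi\omega$ denote the right side of (1). It is linear in each even row and $GL(V)$-equivariant. It vanishes on polynomials of degree $r-s<r$, so it is defined on classes.

On straight forms with $r\ge1$, we have $\iota_A=(-1)^{(\tilde A+1)(r-1)}\partial/\partial v_r^A$. The integrand of (1) is
$$\big((v_r^{A_r}\iota_{A_r})\cdots(v_1^{A_1}\iota_{A_1})\,\omega\big)(x,t^Fv_F),$$
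and each operator $v_i^A\iota_A$ is odd. Hence $\iota_A\Psi=\Psi\iota_A$. By induction on $r$, it suffices to prove $\Psi=\Phi$ for $r=0$.

Any family of odd frames is carried by $GL(V)$ to one with zero $V_0$-components, so we may compare on such frames. There both maps annihilate $dx^Iu$ for $I\ne\emptyset$, since this element has positive weight under dilations of $V_0$. On $u\in Q_0$ both equal $Ru$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

Locally the two kinds coincide, so we consider the first. Use the chart of $\mathrm{Gr}_s(W)$ in which a plane is the row space of $(1,z)$, where $z$ is an $s\times(m-s)$ matrix. Let $O$ be a convex open neighbourhood of $z=0$, and let $U\subset\mathbb R^n$ be a ball.

By (4), forms over $U\times O$ are ordinary differential forms on $U$ with values in the Fréchet complex
$$K=\Lambda(\theta^1,\dots,\theta^m)\otimes N(O),\qquad d=y^\mu\,\partial/\partial\theta^\mu .$$
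By the ordinary Poincaré lemma, restriction to a point of $U$ is a quasi-isomorphism onto $K$.

**A contraction.** For $0<\lambda\le1$, let $g_\lambda$ multiply the coordinates $\theta^\nu$ with $\nu>s$ by $\lambda$.

For $r\ge0$, the first condition in (6) shows that $\varphi\in N_r(O)$ is determined by its components with all indices $>s$, evaluated at $(1,z)$. On these components $g_\lambda^*$ acts by
$$c(z)\mapsto\lambda^r c(\lambda z).$$

For $r\le0$, use the dual description and the covector frame $p(z)=\binom{-z}{1}$. An element is now determined by its components with all indices $\le s$. We have $g_\lambda^{-1}p(z)=p(\lambda z)\lambda^{-1}$, and the covariance factor $\lambda^{m-s}$ cancels the factor from $\operatorname{Ber}V^*$. So on these components $g_\lambda^*$ acts by
$$c(z)\mapsto c(\lambda z).$$

Thus $g_\lambda^*$ extends smoothly to $\lambda=0$, and $\pi=g_0^*$ is a projection of $K$ commuting with $d$. Put $Y=\sum_{\nu>s}\theta^\nu\partial/\partial\theta^\nu$. If $dL=0$ and $\pi L=0$, then
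$$L'=\int_0^1g_\lambda^*L\,\frac{d\lambda}\lambda$$
converges in $K$ and is closed. Moreover $L=\mathrm{Lie}_YL'=d\,\iota_YL'$. Hence $H(K)=H(\pi K)$.

**The complex $\pi K$.** The formulas above give $\pi N_r=0$ for $r>0$, and $\dim\pi N_{-k}\le\dim\operatorname{Sym}^k\mathbb R^s$ for $k\geq0$.

The function $\varphi_0=1/\det v'$ satisfies (5), as direct differentiation shows, and it is fixed by $g_\lambda^*$. For $\mu\le s$, the operators $y^\mu$ and $\iota_\mu$ commute with $g_\lambda^*$. Hence $y^\mu\varphi_0\in\pi N_1=0$. The Weyl relations then show that the monomials in $\iota_1,\dots,\iota_s$ applied to $\varphi_0$ are linearly independent. Comparing dimensions gives
$$\pi N=\mathbb R[\iota_1,\dots,\iota_s]\,\varphi_0,\qquad \pi K=\Lambda(\theta^1,\dots,\theta^s)\otimes\pi N .\tag{9}$$

So $\pi K$ is the tensor product of $s$ copies of the complex $\Lambda(\theta)\otimes\mathbb R[\iota]$ with $d(\theta\iota^k)=-k\iota^{k-1}$. Its cohomology is spanned by $\theta^1\cdots\theta^s\varphi_0$, in degree $0$. Thus the only nonzero cohomology sheaf is in degree $0$, and it is a local system of rank one.

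**This local system is trivial.** By Batchelor's theorem we may take $M=\Pi E$, with transition functions linear in $\theta$. For a $0|s$-form $L$ and a basis $v$ of a plane $S\subset E_x$, put
$$I(L)(x,S)=\int L(x,\ \theta=\tau^Fv_F;\ v)\,d^s\tau .$$
This Berezin integral is independent of the basis, so $I(L)$ is a function on the domain of $L$ in $\mathcal G$.

At a point with $z=0$, the value $I(L)$ is, up to sign, the coefficient of $\theta^1\cdots\theta^s\varphi_0$ in $\pi(L|_x)$. This coefficient vanishes if $L$ is exact, because the differential of $\pi K$ lowers the degree in $\theta$. Every point of $\mathcal G$ has $z=0$ in some chart, so $I$ annihilates exact forms.

Finally, $I(\theta^1\cdots\theta^s\varphi_0)$ is the constant $\pm1$ on the whole chart. So $I$ identifies the cohomology sheaf with $\mathbb R$. Tensoring with $\mathrm{or}_S$ gives the second kind. This proves (1).

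**Proof of (2).** Let $O$ be the whole chart. A smooth homogeneous function of $z$ is a polynomial. Hence the forms in question are exactly the finite sums of eigenvectors of $g_\lambda^*$, and the eigenvalues are $\lambda^j$ with integers $j\ge0$.

In $N(O)$, the weight $0$ space is $\pi N$. An element $\varphi$ of weight $j>0$ equals $j^{-1}\sum_{\nu>s}y^\nu\iota_\nu\varphi$, and each $\iota_\nu\varphi$ has weight $j-1$. Induction on $j$, together with (4) and (9), shows that the listed monomials span.

The form $\varphi_0$ is annihilated by all $\iota_a$ and by $y^\mu$ for $\mu\le s$. It is also annihilated by $\iota_\nu$ for $\nu>s$, since no negative weight occurs. The commutation relations (3) now give linear independence. ∎

## 8. Proof of Theorem B

We use the standard isomorphism $H^k(\Omega^\bullet(M))\cong H^k(M_0)$; see for example [No].

### The second kind, and the first kind with $s=1$, $m\geq 3$

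Choose charts and a subordinate partition of unity $\rho_i$, and put
$$\alpha=\sum_i\rho_i\sum_\mu\theta_i^\mu\,d\theta_i^\mu\in\Omega^1(M),\qquad\beta=d\alpha .$$
Modulo nilpotents, $\beta=\sum_i\rho_i|y_i|^2$, which is positive for $y\neq0$. So $\alpha/\beta$ and $\log\beta$ are defined there, and
$$\alpha/\beta\in\mathcal A_0^{-1},\qquad d(\alpha/\beta)=1,\qquad d\log\beta=0,\qquad\mathcal E\log\beta=2 .$$
As in the usual proof of equivariant localization, multiplication by $\alpha/\beta$ is a contracting homotopy of $\mathcal A_\varepsilon^\bullet(M)$. This proves the vanishing for the second kind with $s$ odd. The long exact sequence also gives
$$H^k(\mathcal A_0^\bullet/\Omega^\bullet)\cong H^{k+1}(M_0).\tag{10}$$
With $k=r-1$, this settles the first kind for $s=1$ and $m\ge3$.

If $\omega$ represents an element of $\mathcal Q^k_0$, then $\omega-\frac12\log\beta\cdot(\mathcal E-k)\omega$ is homogeneous. We therefore have a direct sum of complexes
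$$\mathcal Q_0^\bullet=(\mathcal A_0^\bullet/\Omega^\bullet)\ \oplus\ \log\beta\cdot\Omega^\bullet .$$
Together with (10), this settles the second kind for $s$ even. More precisely, $H^{\bullet|s}_{\rm II}(M)$ is the free $H^\bullet(M_0)$-module on the transforms of $\alpha/\beta$ and $\log\beta$, which have degrees $s-1|s$ and $s|s$.

### The first kind with $s=m-1$, $m\ge3$

Write $M=\Pi E$, so that $(x^a,p_\mu)$ are coordinates on $E^*$. We use a version of the odd Fourier transform (compare [Kh]). The integral form
$$\sigma_0=\theta^1\cdots\theta^m\,x_1^*\cdots x_n^*\,D(x,\theta)\in\Sigma^{-1}$$
is closed and globally defined. Indeed, under a change of chart the determinant factors cancel. The extra terms in $x_a^*$ contain $\theta$, so they are annihilated by $\theta^1\cdots\theta^m$.

On pseudointegral forms,
$$d=dx^a\frac{\partial}{\partial x^a}+\zeta_\mu\frac{\partial}{\partial p_\mu},\qquad\zeta_\mu=-\frac{\partial}{\partial\theta^\mu}.$$
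The elements $dx^I\zeta^J\sigma_0$ form a basis over functions of $(x^a,p_\mu)$. Hence
$$f\,dx^Idp^J\longmapsto f\,dx^I\zeta^J\sigma_0$$
identifies ordinary differential forms on $E^*\setminus0$ with pseudointegral forms defined for $p\ne0$, and it commutes with $d$. It is independent of the chart, because it sends $f_0\,df_1\cdots df_j$ to $f_0[d,f_1]\cdots[d,f_j]\sigma_0$.

Say that a form on $E^*\setminus0$ has weight $w$ if the fibre dilation by $\lambda$ multiplies it by $\lambda^w$ for every $\lambda\neq0$. A $j$-form of weight $w$ corresponds to an element of $\mathcal B^{j-w-1}$, and these elements span $\mathcal B^\bullet$. The subcomplex $\Sigma^\bullet$ corresponds to the fibrewise polynomial forms.

The quotient $\mathcal B^\bullet/\Sigma^\bullet$ is the direct sum of its weight components. Contraction with the Euler field of $E^*$ shows that the components with $w\ne0$ are acyclic. Choose a metric on $E$, which identifies $PE^*$ with $PE$. The weight zero component is then
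$$\big(\Omega^\bullet(PE)/\Omega^\bullet(M_0)\big)\ \oplus\ d\log|p|\wedge\Omega^\bullet(PE),$$
with form degree $j=r+1$. The second summand contributes $H^r(PE)$.

The first summand is the complex of sections of a complex of fine sheaves on $M_0$. Its cohomology sheaves are the reduced real cohomology of the fibre $\mathbb{RP}^{m-1}$.

- For $m$ odd these sheaves vanish, and also $H^r(PE)=H^r(M_0)$.
- For $m$ even the only nonzero one is $\mathrm{or}_E$, in degree $m-1$. It contributes $H^{r+1-(m-1)}(M_0;\mathrm{or}_E)$.

This gives both rows of the table for $s=m-1$.

### The remaining cases

For the first kind with $2\le s\le m-2$, the complex is zero by Theorem A.

For $m=2$, Remark 2 shows that the sheaves $\boldsymbol\Omega_{\rm I}^{r|1}$ on $\mathcal G=PE$ are locally sheaves of smooth sections of vector bundles. They are therefore soft. Since $PE$ has finite cohomological dimension, global sections of this unbounded complex compute its hypercohomology. By Theorem C, this is $H^\bullet(PE)$. ∎
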